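\documentclass[12pt]{amsart}
\usepackage{amssymb,times,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{known}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\Sq}{Sq}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\NN}{\mathfrak N}
\newcommand{\GG}{\mathcal G}
\newcommand{\RR}{\mathcal R}
\newcommand{\UU}{\mathcal U}

\begin{document}

\title{Positive scalar curvature with circle symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed orientable $S^1$-manifold of dimension at least $6$ has an invariant metric of positive scalar curvature if its space of maximal orbits is simply connected and not spin. Fixed points and isotropy groups are unrestricted. This removes two hypotheses from a theorem of Hanke and the passage to a connected sum of $2^k$ copies from two theorems of Wiemeler. The main step shows that oriented bordisms between projective bundles can be replaced by bordisms of positive scalar curvature. We also construct a simply connected non-spin $S^1$-manifold of dimension $7$ with no invariant metric of positive scalar curvature.
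\end{abstract}


\maketitle
\tableofcontents

\section{Introduction}

Positive scalar curvature is preserved by surgery of codimension at least three \cite{GL,SY}. In high dimensions its existence is therefore a question about bordism classes. The simplest answer is due to Gromov and Lawson \cite{GL}: every closed simply connected non-spin manifold of dimension at least $5$ has a metric of positive scalar curvature. For simply connected spin manifolds of these dimensions the only obstruction is the $\alpha$-invariant, by Stolz \cite{St}.

We consider metrics which are invariant under an effective action of a compact connected Lie group. They always exist if the group is non-abelian \cite{LY}, so the first case of interest is the circle. A free $S^1$-manifold has an invariant metric of positive scalar curvature exactly if its orbit space has a metric of positive scalar curvature \cite{BB}. For a general action let $M_{max}\subset M$ be the union of the maximal, i.e.\ principal, orbits.

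\begin{known}[Hanke {\cite[Theorem B]{Ha}}]
Let $M$ be a closed $S^1$-manifold of cohomogeneity at least $5$ with $M_{max}$ simply connected and not spin. If the action has no fixed points and satisfies condition $\C$, then $M$ has an invariant metric of positive scalar curvature.
\end{known}

Condition $\C$ asks for compatible invariant complex structures on the normal bundles of all fixed sets $M^H$. Without these two hypotheses the following is known.

\begin{known}[Wiemeler]
Let $M$ be a closed connected effective $S^1$-manifold.
\begin{itemize}
\item[i.)] {\rm\cite[Theorem 1.1]{W1}} If the fixed set has a component of codimension $2$, then $M$ has an invariant metric of positive scalar curvature.
\item[ii.)] {\rm\cite[Theorems 1.4, 1.5]{W2}} Let $M$ be oriented, $\dim M\ge 6$ and $\pi_1(M_{max})=1$. Suppose that $M_{max}$ is not spin, or that $M$ is spin and the action does not lift to the spin structure. Then for some $k$ the equivariant connected sum of $2^k$ copies of $M$ has an invariant metric of positive scalar curvature.
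\end{itemize}
\end{known}

Even for semifree actions, the result in \cite{W1} requires two copies of $M$. We obtain a metric on $M$ itself.

\begin{thmA}
Let $M$ be a closed connected orientable manifold of dimension at least $6$ with a nontrivial $S^1$-action. If $M_{max}/S^1$ is simply connected and not spin, then $M$ has an $S^1$-invariant metric of positive scalar curvature.
\end{thmA}

The hypotheses hold in Hanke's theorem and in both cases of ii.). Thus Theorem A contains the former and shows that $k=0$ suffices in the latter.

The difficulty can be seen for semifree actions. After removing a neighbourhood of the fixed set, the orbit space is a null bordism of a union of complex projective bundles. These bundles have positive scalar curvature when their fibres are small, and we need a null bordism over which these particular metrics extend. Isotropy of order $2$ raises the same question for real projective bundles.

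\begin{thmB}
Let the closed oriented manifold $E$ be a disjoint union of projectivizations of complex vector bundles of rank at least $2$ and of real vector bundles of even rank at least $4$. Give $E$ a connection metric with small standard fibres. If $E$ is an oriented boundary, then $E$, with this metric, bounds a compact oriented manifold of positive scalar curvature which is a product near the boundary.
\end{thmB}

In Section \ref{s:bordism} we attach to $M$ a class $\theta(M)$ in an orbifold version of Stolz' relative bordism groups \cite{St2}, and we show that it suffices to prove $\theta(M)=0$. This builds on Hanke's bordism principle and on his idea of rounding off strata of codimension $2$. Section \ref{s:isotropy} removes all finite isotropy of order greater than $2$. Inductions of this kind, with sphere bundles and projective bundles as models, go back to Ossa \cite{Os} and Kosniowski--Yahia \cite{KY} and are also used in \cite{W2}.

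Section \ref{s:proj} is the core of the paper and proves a stronger form of Theorem B. We realize fixed point relations of Conner--Floyd type \cite{CF} by bordisms of positive scalar curvature. Read as identities between characteristic classes, they become cocycle conditions like those in Lazard's work on formal groups \cite{La}, and these have very few solutions. Wall's operator \cite{Wa} then takes care of the $2$-torsion. The bundles involving complex conjugation which we use on the way appear in F\"uhring's generators of the oriented bordism ring \cite{Fu}. Theorem A is deduced in Section \ref{s:final}.

Circle bundles over $K3\times K3$, and over simply connected non-spin $4$-manifolds with $b_2^+>1$ and a nonzero Seiberg--Witten invariant, show that the assumptions on the spin structure and on the dimension are needed. In Section \ref{s:final} we also show that the topological hypotheses cannot be placed on $M$ instead, even in the setting of Hanke's theorem.

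\begin{thmC}
There is a closed simply connected non-spin $7$-manifold with an $S^1$-action whose isotropy groups are $1$ and $\Z/3$ and which has no invariant metric of positive scalar curvature.
\end{thmC}

We do not treat the case where $M_{max}/S^1$ is spin. Index obstructions occur there, see \cite[Theorem 1.6]{W2} for a result up to powers of $2$.

\section{Bordism of orbit spaces}\label{s:bordism}

We write psc for positive scalar curvature. Metrics are products near boundaries. Orbifolds are compact, effective and oriented, and $X_{reg}$ is the regular part of $X$. Isotopic psc metrics are concordant, also equivariantly and on orbifolds. We therefore change boundary metrics by isotopies without comment.

Suppose the fibre of a bundle over a compact base has a psc metric invariant under the compact structure group. By the O'Neill formula, connection metrics with sufficiently small fibres are psc. We call them {\em bundle metrics}. They are unique up to isotopy and can be chosen invariant under a compact group of bundle automorphisms. Disc bundles of rank at least $3$ have bundle metrics with torpedo fibres.

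We use the Gromov--Lawson construction in the following form, see \cite[Theorem 2.1 and Section 5]{Ho} and \cite[Section 2]{Ha}.

\begin{lem}\label{cut}
Let a compact Lie group act isometrically on a psc manifold, and let $C$ be a closed invariant submanifold of the interior, of codimension at least $3$. Then the complement of a small open tube around $C$ has an invariant psc metric which is unchanged outside a prescribed neighbourhood of $C$ and restricts to a bundle metric on the normal sphere bundle $S(\nu_C)$.
\end{lem}

The next lemma is essentially due to B\'erard Bergery \cite{BB}.

\begin{lem}\label{quot}
Let $Y$ be a compact fixed point free $S^1$-manifold of dimension $n+1\ge3$.
\begin{itemize}
\item[i.)] Each psc metric on $Y/S^1$ lifts to an invariant psc connection metric on $Y$ with short orbits.
\item[ii.)] If $g$ is an invariant psc metric on $Y$, then the conformal class of the submersion metric on $Y/S^1$ contains a psc metric, unique up to isotopy. Its lift is invariantly isotopic to $g$.
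\end{itemize}
\end{lem}

\begin{proof}
Write an invariant metric as $h+f^2\vartheta^2$ with a connection form $\vartheta$. Its scalar curvature is $\scal_h-2f^{-1}\Delta f-\frac14f^2|d\vartheta|^2$, which gives i.). For ii.), first deform $f$ to $\epsilon f$. Then consider $f^{2a}h+\epsilon^2f^{2b}\vartheta^2$ with $a,b\ge0$ and $(n-1)a+b=1$. With $u=\log f$, its scalar curvature multiplied by $f^{2a}$ is
\[
\scal_h-2\Delta u-\big((n-1)(n-2)a^2+2(n-2)ab+2b^2\big)|du|^2-O(\epsilon^2).
\]
The bracket is at most $2$, its value at $b=1$. For small $\epsilon$ we thus get a psc isotopy ending at $b=0$ in a lift of the psc metric $f^{2/(n-1)}h$. Uniqueness holds because the functions $v$ for which $e^{2v}h$ is psc form a convex set.
\end{proof}

We call the metric in ii.) the {\em quotient metric}. Its construction respects further symmetries, and it restricts to a quotient metric on the boundary.

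The following is a variant of \cite[Theorem 25]{Ha}. The first step of its proof is an instance of local flexibility \cite{BH}.

\begin{lem}\label{cone}
Let $\Sigma$ be a component of the singular set of a psc orbifold. Assume that $\Sigma$ is a closed manifold with normal cone $\R^2/(\Z/m)$, and let $1\le m'<m$. Then the orbifold obtained by changing the order along $\Sigma$ to $m'$ has a psc metric, which is unchanged outside a prescribed neighbourhood of $\Sigma$. The construction respects isometric group actions.
\end{lem}

\begin{proof}
Let $g$ be the given metric and $r$ the distance from $\Sigma$. Using the normal connection, consider connection metrics on the normal cone bundle with fibre $dr^2+f(r)^2d\alpha^2$, $\alpha\in\R/2\pi\Z$. Their scalar curvature is
\[
\scal_\Sigma-2f''/f-O(f^2).
\]
Choose $\kappa>0$ with $\scal_\Sigma+2\kappa^2>0$, and let $g_0$ correspond to $f=\sin(\kappa r)/m\kappa$. It is psc near $\Sigma$. In orbifold charts $\Sigma$ is totally geodesic, so $g$ and $g_0$ have the same $1$-jet along $\Sigma$ in Fermi coordinates.

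Take a function $\chi(r)$ with values in $[0,1]$, equal to $1$ for $r\le\delta^2$ and to $0$ for $r\ge\delta$, with $|r\chi'|+|r^2\chi''|=O(1/|\log\delta|)$. Scalar curvature is affine in the second derivatives of the metric. Hence $g+\chi(g_0-g)$ has scalar curvature $(1-\chi)\scal_g+\chi\scal_{g_0}+o(1)$ as $\delta\to0$. We may therefore assume $g=g_0$ near $\Sigma$.

Now replace $f$ by the solution of $f'=(\mu(f)-\kappa^2f^2)^{1/2}$, $f(0)=0$. Here $\mu$ is smooth and nonincreasing, equals $m'^{-2}$ near $0$, and equals $m^{-2}$ outside a very short interval. Then $f''\le-\kappa^2f$, so the metric is psc. It is a smooth orbifold metric of order $m'$ at $f=0$, and it is isometric to $g_0$ where $\mu=m^{-2}$.
\end{proof}

\begin{ex}\label{hopf}
For $j\ge1$, the mapping cylinder of the Hopf map $\R P^{2j+1}\to\C P^j$ is a disc bundle. A connection metric with small nonnegatively curved fibres is psc on it. Its boundary metric is joined to the round one by Berger metrics, which are psc. So the round metric extends to a psc metric on this {\em Hopf disc bundle}, invariant under all isometries of $\R P^{2j+1}$ normalizing the Hopf circle.
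\end{ex}

\begin{defn}
Consider pairs $(X,h)$ of an $n$-orbifold and a psc metric on $\partial X$. Two pairs are {\em bordant} if there is a psc orbifold bordism $V$ between their boundaries such that $X\cup V\cup-X'$ bounds an orbifold. Let $\RR_n$ be the resulting group.
\end{defn}

Gluing a psc bordism to $\partial X$ does not change the class of $(X,h)$, and the class is zero if $h$ extends to a psc metric on $X$.

\begin{thm}\label{principle}
Let $n\ge5$ and let $X_{reg}$ be simply connected and not spin. If $[X,h]=0$ in $\RR_n$, then $h$ extends to a psc metric on $X$.
\end{thm}

\begin{proof}
There is a bordism $Z$, relative to the boundary, from a psc orbifold $X'$ with boundary $(\partial X,h)$ to $X$. Choose a special $SO(n+1)$-Morse function on the frame bundle of $Z$, without critical points near the boundary (\cite{Ma}, \cite[Lemmas 10, 11]{Ha}). It decomposes $Z$ into handles $D^d\times D(W)/H$ with $H\subset SO(W)$ finite.

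Call an orbifold with boundary $(\partial X,h)$ {\em good} if, after finitely many ordinary oriented surgeries of any codimension in the interior of its regular part, $h$ extends to a psc metric. Then $X'$ is good. We claim that passing a handle preserves goodness. For $H=1$ this is clear, since surgeries can be reversed.

Let $H\ne1$, and let $X_1$ be good, with psc modification $X_1^+$. The two orbifolds agree near their singular sets, which contain the attaching sphere. So we can perform the surgery on both, and it suffices to show that the result on $X_1^+$ is good. If $\dim W\ge3$, it is psc by the equivariant surgery theorem \cite[Theorem 2]{Ha}, applied in the $H$-chart $S^{d-1}\times D(W)$. Otherwise $\dim W=2$ and $H=\Z/m$. The surgery then replaces $S^{n-2}\times D^2/H$ by $D^{n-1}\times S^1/H$. Lemma \ref{cone} allows us to replace it by the smooth manifold $S^{n-2}\times D^2$ instead, keeping psc. The two results differ by one ordinary surgery. This proves the claim.

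Hence $X$ is good. The interior of $X_{reg}$ is the interior of a compact manifold. So the surgeries take place in a compact simply connected non-spin submanifold $K$ of codimension $0$, and they turn $K$ into a manifold $K^+$ which is oriented bordant to $K$ relative to the boundary. As in \cite{GL}, this bordism can be modified to make the inclusion of $K$ a $2$-equivalence. Then $K$ arises from $K^+$ by interior surgeries of codimension at least $3$.
\end{proof}

Call a compact oriented $S^1$-manifold {\em admissible} if the action is effective on each component and no fixed component has codimension $2$. Let $M^{n+1}$ be closed and admissible, and let $M_0$ be the complement of an open tube around $M^{S^1}$. Put
\[
\theta(M)=[M_0/S^1,h]\in\RR_n,
\]
where $h$ is the quotient of an invariant bundle metric on $\partial M_0$.

\begin{prop}\label{theta}
The class $\theta(M)$ is additive and invariant under admissible bordisms. It vanishes if $M$ has an invariant psc metric. The converse holds if $n\ge5$ and $M_{max}/S^1$ is simply connected and not spin.
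\end{prop}

\begin{proof}
For an admissible bordism, the quotient of the normal sphere bundle of its fixed set is the required psc bordism $V$. The second statement follows from Lemmas \ref{cut} and \ref{quot}. For the converse, $(M_0/S^1)_{reg}\hookrightarrow M_{max}/S^1$ is a homotopy equivalence, so $h$ extends by Theorem \ref{principle}. By Lemma \ref{quot} the bundle metric on $\partial M_0$ extends to an invariant psc metric on $M_0$. It also extends over the tube, whose rank is at least $4$.
\end{proof}

Suppose that $M$ and $K$ contain the same closed invariant submanifold $F$, with the same oriented equivariant tubular neighbourhood. We {\em subtract $K$ along $F$} by removing both neighbourhoods from $M\sqcup-K$ and identifying the boundaries. Attaching the product of the tube with $[0,1]$ gives a bordism from $M\sqcup-K$ to the result. So $\theta(M)$ is unchanged if $K$ is admissible and has an invariant psc metric. Closed psc orbifolds can be subtracted in $\RR_n$ in the same way.

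\section{Reduction of isotropy}\label{s:isotropy}

Let $M$ be closed and admissible, and let $m$ be the largest order of a finite isotropy group. We assume $m\ge2$. The normal bundle of a fixed component splits as $\nu=\bigoplus_{a=1}^m\nu_a$, where $\nu_a$ is complex of weight $a$. We call $M$ {\em reduced} if each $\nu_m$ has rank at most $1$.

Let $M$ be reduced and let $F$ be a component of $M^{\Z/m}$ on which $S^1$ acts nontrivially, with normal bundle $N$. The circle $S^1/(\Z/m)$ acts semifreely on $F$, with fixed set of codimension $2$. Remove an open tube around this fixed set from $F$ and call the quotient $B$. Then $N$ is the union of two pieces.
\begin{itemize}
\item[i.)] A bundle over $B$ with fibre $\Phi=S^1\times_{\Z/m}V$ and structure group $\Gamma=(S^1\times Z)/(\Z/m)$. Here $V$ is the normal representation and $Z$ is the centralizer of $\Z/m$ in $O(V)$.
\item[ii.)] Over each component of $\partial B$, a bundle with fibre $D^2\times V$, the {\em cap}. Here $V=\bigoplus_{0<a<m}\eta_a$ is a complex $S^1$-representation, $D^2$ has weight $m$, and the structure group is $\Gamma'=U(1)\times\prod U(\eta_a)$.
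\end{itemize}
They are glued by the map $\Phi\to S^1\times V$, $[z,v]\mapsto(z^m,z\cdot v)$, which makes $\Gamma'$ a subgroup of $\Gamma$.

\begin{prop}\label{reduce}
For each closed admissible $M$ there is a closed admissible $M'$ with $\theta(M')=\theta(M)$, whose finite isotropy groups have order at most $2$ and in which the weight $2$ has multiplicity at most $1$ at each fixed point.
\end{prop}

\begin{proof}
We first make $M$ reduced. Let $C$ be a fixed component with $\nu_m$ of rank at least $2$, and let $K=\C P(\nu\oplus\C)$, with a bundle metric. By effectiveness $\nu\oplus\C$ has at least three distinct weights, so $K$ is admissible. Its finite isotropy groups have order at most $m$. At the fixed components $\C P(\nu_a)$ the weight $m$ occurs only for $a=m$, and then once. We subtract $K$ along $C$, and do so for all such $C$.

Now let $m\ge3$ and let $F$ be as above. We construct a closed admissible $K\supset N$ with an invariant psc metric whose finite isotropy groups outside $F$ have order less than $m$. Subtracting $K$ along $F$, for each $F$, lowers $m$, and the proposition follows by induction.

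Write $V=V_-\oplus\bigoplus_{0<b<m/2}V_b$, where $\zeta=e^{2\pi i/m}$ acts by $-1$ on $V_-$ and by $\zeta^b$ on the complex space $V_b$. Some $V_b$ is nonzero, since the action is effective and $m\ge3$. Let $\sigma(t)$ act trivially on $V_-$ and by $e^{i(b-m/2)t}$ on $V_b$. This element is central in $Z$, and $\zeta$ acts as $-\sigma(2\pi/m)$. The formula
\[
e^{it}\cdot[z:v]=[e^{imt/2}z:\sigma(t)v]
\]
defines a circle action on the real projective space $\R P(\C\oplus V)$; note that $V_-=0$ if $m$ is odd. The map $[e^{it},v]\mapsto e^{it}\cdot[1:v]$ identifies $\Phi$ with the complement of $\R P(V)$. The action of $\Gamma$ extends to an isometric action on $\R P(\C\oplus V)$. On $\R P(V)$ the fixed set is $\R P(V_-)$, and the order of each finite isotropy group divides one of the numbers $m-2b$.

Over a component of $\partial B$, the element $\sigma(t)$ acts on $\eta_a$ by $e^{i(a-m/2)t}$. For $a>m/2$ this holds because $\overline{\eta_a}\subset V_{m-a}$. Hence the embedding of $S^1\times V=\Phi$ is
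\[
(z^2,v)\mapsto[z:\bar zv].
\]
So $U(1)\subset\Gamma'$ acts on $\R P(\C\oplus V)$ as the Hopf circle of $\C\oplus\overline V$. The corresponding Hopf disc bundle $D$ is a $\Gamma'$-manifold. It contains the cap $D^2\times V$ as the complement of the part over $\C P(\overline V)$. On $\C P(\overline V)$ the orders of finite isotropy groups divide nonzero differences of the weights $a$, so they are less than $m$.

Let $K$ be the union of the associated $\R P(\C\oplus V)$-bundle over $B$ and the associated $D$-bundles over $\partial B$. Then $K\setminus N$ has codimension $2$, so $K$ is oriented and effective. A fixed component in $K\setminus N$ either has codimension $2+\sum\dim_\R V_b\ge4$, or it lies in a $\C P(\overline V)$-bundle, which has codimension $4$. Thus $K$ is admissible. By Example \ref{hopf}, bundle metrics on the two pieces fit together to an invariant psc metric.
\end{proof}

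For $m=2$ this construction produces a fixed component of codimension $2$, essentially a real projective bundle. We study these bundles next.

\section{Projective bundles}\label{s:proj}

Let $\Omega_*$ and $\NN_*$ be the oriented and unoriented bordism rings, with ideals $\Omega_+$ and $\NN_+$ of elements of positive degree. Let $\Pos_*$ be the $\Omega_*$-module of oriented psc bordism classes of closed psc manifolds. We use the following facts from \cite{Wa,Sg}.
\begin{itemize}
\item[i.)] $\NN_*$ is polynomial on one generator in each positive degree $n\ne2^j-1$. For $n=2^j$ one may take $\R P^n$. Otherwise write $n+1=i+2^j$ with $2\le i<2^j$. Then one may take the real Milnor hypersurface $H_{i,2^j}$, which is the projectivization of a bundle of rank $2^j\ge4$ over $\R P^i$. Moreover $[\C P^n]=[\R P^n]^2$.
\item[ii.)] The torsion of $\Omega_*$ has exponent $2$, and $\Omega_*/\text{torsion}=\Z[y_4,y_8,\dots]$. Each $y_{4i}$ is an integral combination of complex projective spaces and complex Milnor hypersurfaces, hence of complex projective bundles.
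\end{itemize}

For $m=2$ and $V=\R^{2k}$, the groups of Section \ref{s:isotropy} are
\[
G_k=(S^1\times O(2k))/\pm1\ \supset\ \Gamma'\cong U(1)\times U(k)\ \supset\ T=(S^1\times SO(2)^k)/\pm1 .
\]
We consider three types of data, each with a closed psc {\em total space}.
\begin{itemize}
\item[(a)] A closed manifold $B$ with a $U(k)$-bundle, $k\ge2$. The total space is the associated $\C P^{k-1}$-bundle.
\item[(b)] A closed manifold $B$ with a $T^3\rtimes\Z/2$-bundle, where $\Z/2$ acts by complex conjugation. The total space is the associated $\C P^2$-bundle.
\item[(c)] A compact manifold with a map $(B,\partial B)\to(BG_k,BT)$, $k\ge2$. Form $N\to F$ as in Section \ref{s:isotropy}. The circle acts freely on $S(N)$. The total space is $S(N)/S^1$, with the quotient of a bundle metric on $S(N)\to F$.
\end{itemize}
In (c) the total space is an $\R P^{2k-1}$-bundle over $B$, closed up by Hopf disc bundles over $\partial B$. A real vector bundle $\xi$ of rank $2k$ over a closed manifold is a datum of type (c), with total space $\R P(\xi)$ and a bundle metric.

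Let $o$ be the real line bundle given by $\det\colon O(2k)\to\{\pm1\}$ in type (c), and the trivial one otherwise. An {\em orientation} of a datum is a trivialization of $\det TB\otimes o$, or equivalently an orientation of the total space. Let $\GG_*$ and $\GG^O_*$ be the direct sums, over all types and all $k$, of the oriented and of the unoriented bordism groups of data. We grade them by the dimension of the total space. Taking total spaces gives module maps
\[
e\colon\GG_*\to\Pos_*,\qquad E\colon\GG_*\to\Omega_*,\qquad E\colon\GG_*^O\to\NN_*.
\]
Let $\rho\colon\GG_*\to\GG^O_*$ forget orientations. Following Wall, let $\partial\colon\GG^O_n\to\GG_{n-1}$ restrict a datum to the zero set of a generic section of $\det TB\otimes o$. Then $\partial\rho=0$ and $2\partial=0$, and $E$ commutes with $\partial$.

\begin{defn}
An element $w\in\GG^O_*$ is {\em null} if $E(w)=0$ and $e\partial(xw)=0$ for all $x\in\NN_*$. The quotient of $\GG^O_*$ by the null elements is the $\NN_*$-module $\UU_*$.
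\end{defn}

We will show that $E\colon\UU_*\to\NN_*$ is injective and then return to the oriented groups. First we need a supply of relations.

\begin{lem}\label{rel}
Let $Y$ be a compact oriented psc manifold with an isometric action of a compact Lie group $H$, each element of which preserves or reverses the orientation. Let $\partial Y$ be a union of $H$-equivariant complex projective bundles, real projective bundles and bundles of type {\rm(b)} as above, with bundle metrics and bases $C_i$. Let $P\to B$ be a principal $H$-bundle over a closed manifold. Then the sum of the induced data over the $P\times_HC_i$ is null. If $P\times_HY$ is oriented, then $e$ vanishes on the oriented sum.
\end{lem}

\begin{proof}
The manifold $P\times_HY$, with a bundle metric, is a psc null bordism of the total space. The line bundles which define $\partial$ are pulled back from a single line bundle on $B$. So applying $\partial(x\,\cdot)$ replaces $B$ by a hypersurface in $x\times B$, over which the associated $Y$-bundle is oriented.
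\end{proof}

Some first consequences hold in $\UU_*$ and, for oriented data, in $\Pos_*$. All $\C P^1$-bundles of type (a) vanish, by taking $Y=D^3$. Tensoring a vector bundle with a line bundle does not change the class of its projectivization. For two real or complex projective bundles $u,v$ we have in $\UU_*$
\begin{equation}\label{koszul}
E(u)\,v=E(v)\,u.
\end{equation}
Here $Y$ is the cylinder over the product of the fibres, along which their relative size changes. The same identity holds in $\Pos_*$ for even dimensional oriented complex projective bundles.

Further manifolds $Y$ come from a connected oriented psc $H$-manifold $Y'$ with an additional isometric symmetry which commutes with $H$ and is free on $\partial Y'$.
\begin{itemize}
\item[(I)] For a nontrivial orientation preserving involution we get $Y$ with boundary $\partial Y'/(\Z/2)\sqcup\coprod\R P(\nu_C)$, where $C$ runs over the fixed components of codimension at least $4$. Indeed, remove these by Lemma \ref{cut}, pass to the quotient, and smooth the components of codimension $2$ by Lemma \ref{cone}.
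\item[(S)] For a semifree circle action without fixed components of codimension $2$, Lemmas \ref{cut} and \ref{quot} give $Y$ with boundary $\partial Y'/S^1\sqcup\coprod\C P(\nu_C)$.
\end{itemize}

We now reduce type (c) to simpler data. Let $P\to C$ be a principal $T$-bundle over a closed manifold and let $\tau\in O(2k)$ normalize $T$. The {\em flip} of $(P,\tau)$ is $C\times[0,1]$ with the induced $G_k$-bundle and the reductions $P$ and $P\tau$ at the two ends. For example, let $L_1,\dots,L_k$ be real line bundles over $C$ and let $\varepsilon\to S^1$ be the M\"obius bundle. Cutting along $C\times\{1\}$ shows that
\begin{equation}\label{torus}
L_1\oplus(L_1\otimes\varepsilon)\oplus2L_2\oplus\dots\oplus2L_k\longrightarrow C\times S^1
\end{equation}
is bordant in $(BG_k,BT)$ to a flip with $\tau=\mathrm{diag}(1,-1,1,\dots,1)$.

\begin{lem}\label{flip}
In $\UU_*$ every flip is a sum of data of type {\rm(a)}. The same holds for oriented flips in $\Pos_*$. For $k=2$ the datum \eqref{torus} is null.
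\end{lem}

\begin{proof}
Let $J$ be the standard complex structure on $\R^{2k}$ and $J'=\tau J\tau^{-1}$. Then $\R^{2k}=V_+\oplus V_-$ with $J'=\pm J$ on $V_\pm$. The total space of the flip is $P\times_TQ$, where $Q$ is the union of the Hopf disc bundles of $J$ and $J'$. We choose its metric $T$-invariant. The Hopf circle $\{e^{tJ}\}/\pm1$ acts semifreely on $Q$. Its fixed components $Q_i$ are the first zero section and the subspaces $\C P(V_\pm)$ of the second.

Apply (S) to the diagonal action on $(P\times_TQ)\times D^2$, where $D^2$ is nonnegatively curved with a very long boundary. The quotient of the boundary is $P\times_TQ$, with a submersion metric close to the given one. So $P\times_TQ$ is psc bordant to the union of the bundles $\C P(\nu_{Q_i}\oplus\C)$ over $P\times_TQ_i$. This bordism is oriented if $C$ is. As $\partial(x\,\cdot)$ replaces $C$ by $\partial(x\times C)$ on both sides, the first two assertions follow.

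In the last assertion the structure group reduces to $\{\pm1\}^2\subset SO(2)^2$. The first zero section contributes a $\C P^1$-bundle. The other two components are points, at both of which $(\epsilon_1,\epsilon_2)$ acts with complex eigenvalues $1$ and $\epsilon_1\epsilon_2$. Their contributions are isomorphic and cancel modulo $2$.
\end{proof}

\begin{lem}\label{homology}
\begin{itemize}
\item[i.)] A class in $H^*(BG_k,BT;\F_2)$ which vanishes on all flips and restricts to zero on $BO(2k)$ is zero.
\item[ii.)] The oriented bordism groups of type {\rm(c)} are generated by flips and elements of order $2$.
\end{itemize}
\end{lem}

\begin{proof}
Put $G=G_k$ and use coefficients $\F_2$. We begin with the Gysin sequence, as in \cite{HN}. View $H^*(BO(2k))$ as the symmetric polynomials in $t_1,\dots,t_{2k}$. Let $s=\sum\partial/\partial t_i$ and $\mathcal P=\F_2[w_2^2,w_4^2,\dots,w_{2k}^2]$. Since $sw_{2i}=w_{2i-1}$ and $sw_{2i-1}=0$, we have $\ker s=\im s\oplus\mathcal P$.

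The character $[z,A]\mapsto z^2$ makes $BO(2k)\to BG$ a circle bundle. Denote its Euler class by $\lambda$, the pull back by $r$ and the Gysin map by $d$. The action of the circle on $BO(2k)$ classifies the tensor product with $\varepsilon$, so $rd=s$.

We have $H^*(BT)=\F_2[\lambda,x_1,\dots,x_k]$, and the normalizer of $T$ acts by permutations and by the substitutions $x_j\mapsto\lambda+x_j$. The total Chern class of the inclusion $G\subset U(2k)$ restricts to $\prod(1+\lambda+x_j(\lambda+x_j))$. Hence $\lambda,c_2,c_4,\dots,c_{2k}$ generate a subring $\mathcal A$ which maps isomorphically onto the invariants in $H^*(BT)$. Therefore $H^*(BG)=\mathcal A\oplus\mathcal J$, where $\mathcal J$ is the kernel of the restriction to $BT$. Note that $r\mathcal A=\mathcal P$ and $\im d=\ker\lambda\subset\mathcal J$.

For each $x\in H^*(BG)$ we have $rx\in\ker s$, and hence $x\in\im d+\mathcal A+\lambda H^*(BG)$. Induction on the degree gives $\mathcal J=\im d$. Thus $\ker r=\lambda\mathcal A$, and
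\[
r\colon\mathcal J\to\im s\quad\text{is an isomorphism.}
\]
A class as in i.) consequently has zero image in $H^*(BG)$. It is the coboundary of some $f\in H^*(BT)$. Vanishing on flips means that $f$ is invariant. Then $f$ extends to $BG$, which proves i.).

For ii.) consider the twisted Bockstein $\beta=\Sq^1+w_1(o)$. It preserves $\mathcal J$. On $H^*(BO(2k))$ it is $\mathcal P$-linear and commutes with $s$, and $\beta w_{2i}=w_{2i+1}$ for $i\ge0$. Its cohomology there is $w_{2k}\mathcal P$. This follows from the Thom isomorphism for the pair $(BO(2k),BO(2k-1))$, since the $\Sq^1$-cohomology of each $BO(l)$ is polynomial on the $w_{2i}^2$. We claim that
\begin{equation}\label{bock}
\im s\cap\ker\beta\ \subset\ \beta(\im s)+\sum_{i=1}^k\mathcal Pw_{2i-1}.
\end{equation}
An element $u$ of the left side vanishes on $BSO(2)^k$, where $w_{2k}\mathcal P$ is detected. So $u=\beta v$. Now $sv$ is an element of the left side of lower degree, and by induction $sv=\beta sv'+\sum p_iw_{2i-1}$. Then $v+\beta v'+\sum p_iw_{2i}\in\im s\oplus\mathcal P$. Applying $\beta$ proves \eqref{bock}.

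Let $u\in H^*(BG,BT)$ vanish on flips, with $\beta u=0$. We show that $u\in\im\beta$. Elements of $\mathcal J$ lift to relative classes, and $\im\beta$ vanishes on flips because $H_*(BT;\Z)$ is torsion free. By \eqref{bock} we may thus assume that $u$ restricts to $\sum p_iw_{2i-1}$ on $BO(2k)$. Evaluation on the data \eqref{torus} gives
\[
\sum_i\bar p_i\,e_{i-1}(z_2,\dots,z_k)=0 .
\]
Here $z_j=w_1(L_j)^2$, the $e_i$ are the elementary symmetric polynomials, and $\bar p_i$ is the value of $p_i$ on $\bigoplus2L_j$. By symmetry the same equation holds with any other variable omitted. The determinant of this system is the Vandermonde determinant of the $z_j$. So all $p_i$ vanish, and $u=0$ by i.).

Dually, every class in $H_*(BG,BT;\Z^o)$ is congruent modulo $2$ to a sum of flips and an element of order at most $2$. By finite generation, such elements generate this group after localization at $2$. At $2$ the spectrum $MSO$ is a wedge of Eilenberg--MacLane spectra for $\Z_{(2)}$ and $\Z/2$. As flips are induced by maps $BT\times([0,1],\{0,1\})\to(BG,BT)$, this proves ii.) at $2$.

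For odd $p$, the group $H^*(BG;\F_p^o)$ is the free module on the Euler class over the polynomial ring on $\lambda$ and the Pontryagin classes. It maps isomorphically onto the classes in $H^*(BT;\F_p)$ which transform by $\det\tau$. As in i.), flips span the relative homology modulo $p$, and hence with coefficients $\Z_{(p)}^o$. The Atiyah--Hirzebruch spectral sequence for $\Omega_*(BT)$ collapses, and comparison with it proves ii.) at $p$.
\end{proof}

The next lemma is our mod $2$ substitute for Lazard's lemma. An entry $[t_1,\dots,t_a]$ in a polynomial denotes the divided difference in that variable. It replaces $x^i$ by the complete symmetric polynomial $h_{i-a+1}(t_1,\dots,t_a)$. Up to sign, this is integration over the fibre of the projectivization of a sum of line bundles with Euler classes $t_j$, where $x$ is the Euler class of the tautological bundle.

\begin{lem}\label{poly}
Let $\mathcal V_n$ be the space of symmetric homogeneous $\phi\in\F_2[t_1,\dots,t_4]$ of degree $n-3$ such that
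\begin{itemize}
\item[i.)] $\phi(t_1+s,\dots,t_4+s)=\phi(t_1,\dots,t_4)$,
\item[ii.)] $\phi([t_1,t_2,t_3],t_4,t_5,t_6)+\phi([t_4,t_5,t_6],t_1,t_2,t_3)$ is symmetric in all six variables,
\item[iii.)] $e_1=t_1+\dots+t_4$ divides $\phi$,
\item[iv.)] $(x+y)^2$ divides $\phi(x,y,0,0)$.
\end{itemize}
Then $\dim\mathcal V_n\le1$, and $\mathcal V_n=0$ if $n\le4$ or if $n+1$ is a power of $2$.
\end{lem}

\begin{proof}
For $n\le4$ this follows from iii.) and iv.). Let $N=n+1\ge6$. For positive integers $\alpha_i$ with sum $N$, let $a(\alpha_1,\dots,\alpha_4)$ be the coefficient of $\prod t_i^{\alpha_i-1}$ in $\phi$. We write $*$ for an entry determined by the others. Condition ii.) says that
\begin{equation}\label{six}
a(\alpha_1,\alpha_2,\alpha_3,*)+a(\alpha_4,\alpha_5,\alpha_6,*)\ \text{ is symmetric whenever }\ \alpha_1+\dots+\alpha_6=N.
\end{equation}
Put $g(x,y)=x^2y^2\phi(x,y,0,0)=\sum_{i=2}^{N-2}g_ix^iy^{N-i}$. Then $g_i=g_{N-i}$, and $g_{N/2}=0$ for even $N$ by iv.). We can therefore choose $q_1,\dots,q_{N-1}$, linearly in $g$, with
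\[
q_{i-1}+q_{i+1}=g_i,\qquad q_i=q_{N-i}.
\]
For odd $N$, solve recursively for the odd indices and define the others by symmetry. For even $N$ every solution of the recursion is symmetric.

Let $\phi^q$ have the coefficients $q_{\alpha_1}+\dots+q_{\alpha_4}$. It satisfies \eqref{six} and gives the same polynomial $g$. With $\omega(x,y)=\sum q_ix^{i-1}y^{N-i-1}$, it is the sum of the four terms like $\omega(t_1,[t_2,t_3,t_4])$. By Lagrange's formula, with $t_{ij}=t_i-t_j$, it is also the sum of the six terms like
\[
\omega(t_1,t_2)\Big(\frac1{t_{13}t_{14}}+\frac1{t_{23}t_{24}}\Big)=\frac{\omega(t_1,t_2)\,t_{12}\,e_1}{t_{13}t_{14}t_{23}t_{24}}.
\]
So $\phi^q$ satisfies iii.).

The coefficients $a'$ of $\phi+\phi^q$ satisfy \eqref{six} and vanish when two entries are $1$. Taking $\alpha_5=\alpha_6=1$ gives
\[
a'(\alpha_1,\alpha_2,\alpha_3,\alpha_4+2)=a'(\alpha_1,\alpha_2,\alpha_3+2,\alpha_4).
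\]
So $a'$ depends only on the parities of its entries, and it vanishes if two are odd. Hence $\phi+\phi^q$ equals $\epsilon\,e_3h_r^2$ if $N=2r+7$ and $\epsilon\,e_4h_r^2$ if $N=2r+8$. Here $\epsilon$ is a linear form on $\mathcal V_n$, which we take to be zero if $r<0$.

Suppose $\epsilon(\phi)=1$. Then $e_1$ divides $h_r$, so
\[
0=xy(x+y)\,h_r(x,y,x+y,0)=x^{r+3}+y^{r+3}+(x+y)^{r+3}.
\]
Thus $r+3$ is a power of $2$. If $N$ were even, then $N\ge10$, and the tuples $(2,2,2,1,1,N-8)$ and $(2,2,1,2,1,N-8)$ would contradict \eqref{six}. We conclude that $\epsilon=0$ unless $n$ is a power of $2$.

Now let $\phi\in\ker\epsilon$, so that $\phi=\phi^q$ is determined by $g$. We have
\[
\phi(x,y,s,s)=g([x,s,s],[y,s,s]).
\]
Indeed, on both sides the coefficient of $x^{\alpha-1}y^{\alpha'-1}s^l$ is zero for odd $l$, and for even $l$ it is $q_\alpha+q_{\alpha'}=g_{\alpha+1}+g_{\alpha+3}+\dots+g_{\alpha+l+1}$. By i.) it follows that $g(x+s,y+s)\equiv g(x,y)$ modulo monomials of degree at most $1$ in $x$ or in $y$. Equivalently $g(x+s,y)\equiv g(x,y+s)$, that is,
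\begin{equation}\label{lazard}
\binom ji g_j=\binom{N-i}{N-j}g_i\qquad(2\le i\le j\le N-2).
\end{equation}
Let $P$ be the largest power of $2$ not exceeding $N$. For $2\le i\le N/2$, let $Q\in\{P/2,P\}$ be the largest one not exceeding $N-i$. Taking $j=N-Q$ gives $g_i=\binom{N-Q}{i}g_Q$. There are three cases.

If $N=P$, then $g_{P/2}=0$ and so $g=0$. If $N=P+1$, then $g=g_{P/2}(xy)^{P/2}(x+y)$, which vanishes by iv.). If $N\ge P+2$, then $g$ is determined by $g_P$. For $N\ge3P/2$ this holds because $Q=P$ for $i=P/2$. For $N<3P/2$, equation \eqref{lazard} with $(i,j)=(P/2,P)$ gives $g_{P/2}=0$.

Thus $\ker\epsilon$ has dimension at most $1$, and it is zero if $n$ or $n+1$ is a power of $2$. The lemma follows.
\end{proof}

\begin{prop}\label{modtwo}
The map $E\colon\UU_n\to\NN_n$ is injective. Its image consists of the classes whose characteristic number $w_1^n$ vanishes.
\end{prop}

\begin{proof}
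Let $\chi\colon\UU_n\to\F_2$ vanish on $\NN_+\UU_*$. Unoriented bordism modulo $\NN_+$ is mod $2$ homology, so $\chi$ defines a cohomology class for each type. Restriction to sums of line bundles gives symmetric, translation invariant polynomials $\phi_{2k}(t_1,\dots,t_{2k})$ for real and $\psi_k(t_1,\dots,t_k)$ for complex projective bundles. We have $\psi_2=0$.

We show that $\phi_4\in\mathcal V_n$. Let $a,b\ge3$ be odd. Apply (I) to $\R P(\R^a\oplus\R)\times\R P(\R^b\oplus\R)$, with $H=O(1)^{a+b}$ and the involution $-1\in H$. The fixed components are a point, $\R P^{a-1}$, $\R P^{b-1}$ and one of codimension $2$. The normal bundle of $\R P^{a-1}$ is the sum of the tautological line bundle and $\R^b$. If $A$ and $B$ are the lists of the first $a$ and the last $b$ variables, Lemma \ref{rel} gives
\begin{equation}\label{real}
\phi_{a+b}(A,B)=\phi_{b+1}([A],B)+\phi_{a+1}([B],A).
\end{equation}
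For $a=b=3$ this is condition ii.) of Lemma \ref{poly}. The group $O(1)^4\cap SO(4)$ preserves the standard complex structure up to sign, so Example \ref{hopf} and Lemma \ref{rel} give iii.). In particular $\phi_4(x,x,0,0)=0$. The last assertion of Lemma \ref{flip} says that $\partial_y\phi_4(x,y,0,0)$ also vanishes at $y=x$. This gives iv.).

The complex analogue of \eqref{real} follows from (S), applied to $\C P(\C^a\oplus\C)\times\C P(\C^b\oplus\C)$ with $H=T^{a+b}$ and its diagonal circle. The last fixed component now contributes a $\C P^1$-bundle. For $a,b\ge2$ we obtain
\begin{equation}\label{complex}
\psi_{a+b}(A,B)=\pm\psi_{b+1}([A],B)\pm\psi_{a+1}([B],A).
\end{equation}
The signs are recorded for later use in the oriented case. They agree for $a=b$, by symmetry.

Suppose $\phi_4=0$. By \eqref{real} all $\phi_{2k}$ vanish. The class of type (b) lies in $H^*(B(T^3\rtimes\Z/2))=\F_2[u,x_1,x_2,x_3]$. Restriction to $O(1)^3\times\Z/2$ sends $x_i$ to $t_i(t_i+u)$. So we may view this class as a polynomial $\widetilde\psi(t_1,t_2,t_3,u)$ which is invariant under each substitution $t_i\mapsto t_i+u$. Apply (I) to $\C P^2\times D^2$, with $H=O(1)^3\times O(1)^2$ and the involution $(z,v)\mapsto(\bar z,-v)$. The fixed set has codimension $4$, so
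\[
\widetilde\psi(t_1,t_2,t_3,[u_1,u_2])=0.
\]
Thus $\widetilde\psi$ is independent of $u$, and by its invariance it is constant. It is therefore zero for $n\ne4$, and equal to $\chi(\C P^2)$ for $n=4$. If it is zero, then $\psi_3=0$, and all $\psi_k$ vanish by \eqref{complex}. In that case $\chi=0$, by Lemmas \ref{flip} and \ref{homology} i.).

By Lemma \ref{poly}, $\UU_*/\NN_+\UU_*$ has dimension at most $1$ in each degree $n\ge4$ with $n\ne2^j-1$, and it is zero in all other degrees. For these $n$ let $u_n\in\UU_n$ be $\C P^{n/2}$ if $n$ is a power of $2$, and the real Milnor hypersurface chosen above otherwise. The $E(u_n)$ are the polynomial generators of $\NN_*$, except that those of degree a power of $2$ are squared. So they form a regular sequence, and none lies in the ideal generated by the preceding ones. By induction on $n$, the $u_n$ generate $\UU_*$. All relations between the members of a regular sequence follow from the Koszul relations, and these hold in $\UU_*$ by \eqref{koszul}. Hence $E$ is injective.

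The cokernel has dimension $1$ in even degrees and $0$ in odd degrees. The number $w_1^n$ vanishes on the image, since $w_1$ of $x\times E(u_i)$ is pulled back from a base of smaller dimension. It is nonzero on $\R P^n$ for even $n$. This determines the image.
\end{proof}

The following result contains Theorem B.

\begin{thm}\label{inj}
Let $b\in\GG_*$ be a sum of data of types {\rm(a)} and {\rm(c)}. If $E(b)=0$ in $\Omega_*$, then $e(b)=0$ in $\Pos_*$.
\end{thm}

\begin{proof}
We first note that $E\colon\GG_*\to\Omega_+$ is onto. The image is an ideal containing representatives of the $y_{4i}$. A torsion class is of the form $\partial v$ with $w_1(v)^2=0$, by \cite{Wa}. Proposition \ref{modtwo} gives $v=E(w)$, and so $\partial v=E(\partial w)$.

Next let $b\in\GG_n$ be any element with $2b=0$ and $E(b)=0$. Choose a null bordism of two copies of $b$ and identify these copies. This gives $w\in\GG^O_{n+1}$ with $\partial w=b$. The total space of $w$ is unoriented bordant to the manifold obtained by cutting it along the total space of $b$ and filling in two oriented null bordisms. That manifold is oriented, so $E(w)=E(\rho b')$ for some $b'\in\GG_{n+1}$. By Proposition \ref{modtwo}, $w+\rho b'$ is null. Hence
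\[
e(b)=e\partial w=e\partial\rho b'=0.
\]
Thus $S_2=\{e(b)\mid2b=0\}$ maps injectively to $\Omega_*$.

Let $S\subset\Pos_*$ be generated by $S_2$ and the data of types (a) and (c). Then $S/S_2$ is a module over $\Z[y_4,y_8,\dots]$, and it remains to show that it maps injectively to this ring. We claim that $A_*=S/(S_2+\Omega_+S)$ is cyclic in the degrees $4i>0$ and zero otherwise. Granting this, $A_{4i}$ maps isomorphically onto the group of indecomposables $\Z y_{4i}$. So $S/S_2$ is generated by the combinations of projective bundles representing the $y_{4i}$, and injectivity follows from \eqref{koszul} as before.

By Lemmas \ref{flip} and \ref{homology} ii.), $A_*$ is generated by data of type (a), hence by sums of Hopf bundles over products of complex projective spaces. In particular it vanishes in odd degrees. Fix a degree $2d$. The maps $H_*(BT^k;\Z)\to A_{2d}$ induced by $e$ are symmetric, translation invariant polynomials $\psi_k\in A_{2d}[t_1,\dots,t_k]$ of degree $d-k+1$. They satisfy $\psi_2=0$ and \eqref{complex}, by the oriented part of Lemma \ref{rel}. So the coefficients of $\psi_3$ generate $A_{2d}$.

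Let $d$ be odd. The coefficients of $\psi_3$ come from products of projective spaces of odd total complex dimension. Complex conjugation reverses the orientation of such a base and preserves the induced $T^3\rtimes\Z/2$-bundle. As data of type (b) these elements therefore have order at most $2$, and $A_{2d}=0$.

Let $d$ be even. Put $\gamma=t_{12}t_{13}t_{23}\psi_3$ and $\gamma_{ijk}=\gamma(t_i,t_j,t_k)$. Multiplying \eqref{complex} for $a=b=2$ by $\prod_{i<j}t_{ij}$ shows that
\[
\gamma_{134}t_{23}t_{24}-\gamma_{234}t_{13}t_{14}+\gamma_{123}t_{14}t_{24}-\gamma_{124}t_{13}t_{23}
\]
is alternating. Adding its image under $t_2\leftrightarrow t_3$ yields
\[
t_{14}t_{23}\,(\gamma_{134}-\gamma_{234}+\gamma_{123}-\gamma_{124})=0.
\]
Multiplication by $t_{ij}$ is injective. Hence $f(x,y)=\gamma(0,x,x+y)$ satisfies
\[
f(y,z)-f(x+y,z)+f(x,y+z)-f(x,y)=0.
\]
Since $\gamma$ is alternating, translation invariant and of odd degree, we also have $f(y,x)=\gamma(-x-y,-x,0)=f(x,y)$. Lazard's lemma \cite{La} says that a symmetric homogeneous solution of this equation with coefficients in an abelian group is $\alpha\,C_{d+1}(x,y)$ for a single element $\alpha$. Here $C_{d+1}$ is the primitive integral polynomial proportional to $(x+y)^{d+1}-x^{d+1}-y^{d+1}$. Modulo $\alpha$ we get $\gamma=0$, and thus $\psi_3=0$. So $\alpha$ generates $A_{2d}$.
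\end{proof}

\section{Non-spin $S^1$-manifolds}\label{s:final}

We now combine the preceding sections.

\begin{thm}\label{vanish}
We have $\theta(M)=0$ for each closed admissible $S^1$-manifold $M$ of dimension at least $6$.
\end{thm}

\begin{proof}
We may assume that $M$ is as in the conclusion of Proposition \ref{reduce}. We modify the representative $M_0/S^1$ near each component $F$ of $M^{\Z/2}$. The codimension of $F$ is an even number $2k$.

If $F$ is fixed by $S^1$, all weights along $F$ are $1$ and $k\ge2$. Then $F$ contributes a boundary component of type (a).

Suppose $S^1$ acts nontrivially on $F$ and $k\ge2$. The normal disc bundle $D(N)$ has an invariant bundle metric. By Lemmas \ref{cut} and \ref{quot}, the part of $M_0/S^1$ coming from $D(N)$ is a psc bordism. Removing it leaves the class in $\RR_*$ unchanged and creates the boundary component $S(N)/S^1$. By Section \ref{s:isotropy} this component is built from a map $(B,\partial B)\to(BG_k,B\Gamma')$, and its class in $\Pos_*$ depends only on the bordism class of this map. Since $\Omega_*(BT)\to\Omega_*(B\Gamma')$ is onto, it is psc bordant to a total space of type (c).

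The singular set which remains comes from the components with $k=1$. It is a compact manifold $B$ with normal cone $\R^2/\pm1$. Let $\mathcal T$ be the quotient of the round $S^3$ by the circle action with weights $(2,1)$. It has positive curvature and one singular point, and every isometry of the tangent cone at that point extends to $\mathcal T$. So the normal cone bundle of $B$ extends to an oriented $\mathcal T$-bundle over $B$, which has a bundle metric. Over $\partial B$ this bundle is the union of the singular boundary components of our orbifold, because the weights at the corresponding fixed points are $(2,1)$. We glue it on with reversed orientation. The singular set is now closed, and we subtract the $\mathcal T$-bundle over it.

We have represented $\theta(M)$ by a manifold $W$ whose boundary has the class $e(b)$, for a sum $b$ of data of types (a) and (c). Clearly $E(b)=0$. By Theorem \ref{inj} we can close up $W$ with a psc manifold. So $\theta(M)$ is represented by a closed oriented manifold of positive dimension. Every such manifold is oriented bordant to a psc manifold \cite{GL}.
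\end{proof}

\begin{proof}[Proof of Theorem A]
After dividing by its kernel the action is effective. If there is a fixed component of codimension $2$, the assertion is \cite[Theorem 1.1]{W1}. Otherwise $M$ is admissible, and we apply Theorem \ref{vanish} and Proposition \ref{theta}.
\end{proof}

The final example rests on the fact that lowering the order of a stratum of codimension $2$ preserves positive scalar curvature but may enlarge the orbifold fundamental group.

\begin{proof}[Proof of Theorem C]
Let $\Z/m$ act on $S^6$ by rotations fixing $S^4$. For $m=2,3$ form the connected sum, at regular points, of $T^6$, $\C P^3$, $\C P^2\times S^2$ and seven copies of $S^6/(\Z/m)$. The regular part does not depend on $m$. Its fundamental group is the free product of $\Z^6$ and the free group on seven meridians $\mu_0,\dots,\mu_6$.

Map this group onto $\pi=\Z^6\rtimes\{\pm1\}$ by the identity on $\Z^6$ and by $\mu_i\mapsto(v_i,-1)$, where $v_0=0$ and $v_1,\dots,v_6$ is the standard basis. Kill the kernel by finitely many surgeries on circles in the regular part, and call the resulting orbifolds $X_2$ and $X_3$. The $\mu_i$ have order $2$ in $\pi$ and generate it. So the orbifold fundamental group of $X_2$ is $\pi$, and that of $X_3$ is trivial.

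The double cover of $X_2$ belonging to $\Z^6$ is a closed oriented manifold. Its classifying map to $T^6$ has degree $2$: the two lifts of the summand $T^6$ contribute $1$ and $(-1)^6$, and the surgeries do not change the degree. By Schoen and Yau \cite{SY}, $X_2$ has no psc metric. By Lemma \ref{cone}, neither has $X_3$.

Take the $S^1$-manifolds $S^1\times T^6$, $S^7$, $S^1\times\C P^2\times S^2$ and $S^1\times_{\Z/3}S^6$ over the summands. Circle bundles are trivial over discs and circles, so the connected sums and the surgeries lift. We obtain an $S^1$-manifold $M$ with isotropy groups $1$ and $\Z/3$ and with $M/S^1=X_3$. Its fundamental group is generated by a free orbit, which is contractible in the part coming from $S^7$. It is not spin, because of the summand $\C P^2\times S^2$. By Lemma \ref{quot} it has no invariant psc metric.
\end{proof}

\end{document}
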